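\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref,enumitem}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\eps}{\varepsilon}

\title{Optimal couplings along orbits,
and application to nonuniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
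Let $T\colon M\to M$ be a measurable map. We couple two probability measures
on $M$ so that the two orbits merge, up to a time shift, within a random
number $s$ of steps. The Birkhoff sums of every bounded observable $v$ then
stay within distance $2|v|_\infty s$. Korepanov estimated the tails of $s$ for
nonuniformly expanding maps and a class of regular measures. Gou\"ezel proved
finiteness of $s$ in much greater generality, without estimates.

For every map and every pair of measures, we determine how small $s$ can be
made, for all concave and all convex costs, up to universal constants. This
gives necessary and sufficient conditions for moments of every order
$0<\beta\le\infty$.

For nonuniformly expanding maps we prove a tail bound which holds, and is
sharp, for every distribution of return times. For intermittent maps we show
that one of the known polynomial tail bounds can be replaced by a
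deterministic bound, and that the others are optimal.
\end{abstract}

\section{Introduction}

Consider a map $T\colon M\to M$, a bounded observable $v\colon M\to\bR^d$ and
its Birkhoff sums $v_n=\sum_{k<n}v\circ T^k$. Drawing the initial point from a
probability measure $\rho$ gives a random process, denoted $(v_n,\rho)$. We ask
how close $X_n=(v_n,\rho_1)$ and $X'_n=(v_n,\rho_2)$ can be brought by
realizing them on one probability space. Closeness is measured by
\[
  Z=\sup_{n\ge0}|X_n-X'_n| .
\]

To treat all observables at once, one couples the initial points. Let
\[
  s(x,y)=\inf\bigl\{\max\{k,l\} : k,l\ge0,\ T^kx=T^ly\bigr\}.
\]
If $n\ge s(x,y)$, then $v_n(x)$ and $v_n(y)$ share at least $n-s(x,y)$ terms.
Hence
\begin{equation}\label{eq:vs}
  |v_n(x)-v_n(y)|\le 2|v|_\infty\min\{s(x,y),n\},
\end{equation}
and every coupling of $\rho_1$ and $\rho_2$ gives $Z\le2|v|_\infty s$. For
$n\le s(x,y)$ the two orbit segments of length $n$ are disjoint. So $2s(x,y)$
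is exactly the supremum of $|v_n(x)-v_n(y)|$ over all $n$ and all $v$ with
$|v|_\infty\le1$.

Korepanov \cite[Theorems~2.3 and~2.5]{K18} constructed couplings with
$s<\infty$ when $T$ is nonuniformly expanding and the measures are
\emph{forward regular}. He showed that $s$ and $Z$ inherit from the data
polynomial moments of order $\beta>1$, and also (stretched) exponential
moments, with a loss in the rate. Gou\"ezel \cite{G20} then obtained $s<\infty$
for every ergodic nonsingular map and every two absolutely continuous
measures. As he points out, his result is not quantitative.

We prove a quantitative theorem, with matching lower bounds, which assumes
nothing about the dynamics or the measures.
\begin{itemize}
\item One coupling minimizes all concave moments of $s$ simultaneously, within
a factor of $20$. The optimal values are determined by the expectations of
Birkhoff sums (Theorem~\ref{thm:concave}).
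\item The optimal convex moments are determined, up to universal constants, by
the solutions of $G-T_*G=\rho_1-\rho_2$ (Theorem~\ref{thm:convex}).
\end{itemize}
In the setting of \cite{K18} we can say more.
\begin{itemize}
\item The tail of $s$ is bounded by the tails of the data, whatever they are,
at the price of a constant factor and an additive shift
(Theorem~\ref{thm:NUE}). This is sharp, also for $Z$.
\item For intermittent maps, the Lebesgue measure and the invariant measure of
the induced map admit a coupling with \emph{bounded} $s$
(Theorem~\ref{thm:LSV}). The estimate in \cite{K18} is
$\bP(Z\ge x)\le Cx^{-1/\gamma}$.
\end{itemize}

\begin{remark}
For the shift on a path space, these are the \emph{shift-couplings} of Aldous
and Thorisson \cite{AT93}. Corollary~\ref{cor:moments}(a) is in essence their
existence theorem, and the lower bound in Theorem~\ref{thm:concave} is a form
of the shift-coupling inequality \cite{T00}. Our upper bound is a converse to
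that inequality. If time shifts are forbidden, the optimal coupling is
classical \cite{Go79}. It may be far from optimal for $s$: under an invertible
map, distinct points never meet at equal times.
\end{remark}

\begin{remark}
Exact optimality is known in special situations. M\"orters and Redl \cite{MR16}
find a forward shift of a two-sided Markov chain which minimizes all concave
moments. The monotone coupling minimizes all convex costs on a line, and the
linear transport cost on a tree is the norm of a flow \cite{EM12}.
\end{remark}

Section~\ref{sec:setup} contains the definitions and the precise statements.
Examples and applications are in Section~\ref{sec:app}, and the main theorems
are proved in Section~\ref{sec:proofs}.

\section{Abstract setup and results}\label{sec:setup}

\subsection{Arbitrary maps}

Throughout, $M$ is a standard Borel space and $T\colon M\to M$ is Borel. The
function $s$ is a metric with values in $\bN_0\cup\{\infty\}$, and
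$s(x,Tx)\le1$. A \emph{coupling} of two finite measures of equal mass is a
measure on $M\times M$ with these marginals. We often use that two joint
distributions with a common marginal can be \emph{joined}, that is, realized
together \cite[Lemma~A.1]{K18}.

For a finite signed measure $H=H^+-H^-$, let $|H|=H^++H^-$ and
$\|H\|=|H|(M)$. Let $S_n=\sum_{k=0}^{n-1}T_*^k$, with $S_0=0$. Fix probability
measures $\rho_1,\rho_2$ on $M$ and put
\[
  \nu=\rho_1-\rho_2,\qquad D_n=\max_{1\le k\le n}\|S_k\nu\| .
\]
Thus $D_n$ is the largest difference between the expectations of $X_k$ and
$X'_k$, over $k\le n$ and scalar $v$ with $|v|_\infty\le1$.

\begin{theorem}[Concave costs]\label{thm:concave}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every coupling $\hrho$ of $\rho_1$ and $\rho_2$ satisfies
$\int\min\{s,n\}\,d\hrho\ge D_n/2$ for all $n\ge1$.
\item There is a coupling $\hrho$ of $\rho_1$ and $\rho_2$ such that
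\[
  \int\min\{s,n\}\,d\hrho\le10\,D_n\qquad\text{for all }n\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{flow} is a finite signed measure $G$ with $G-T_*G=\nu$. Its
\emph{excess} at time $n\ge0$ is
\[
  \cE_n(G)=\|(G-S_n\rho_1)^+\|+\|(-G-S_n\rho_2)^+\| .
\]
\end{definition}

Think of $G$ as the net mass sent from $x$ to $Tx$. The excess is the part
which cannot be supplied from fewer than $n$ steps behind. It is nonincreasing
in $n$, and $\cE_0(G)=\|G\|$.

\begin{theorem}[Convex costs]\label{thm:convex}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every coupling $\hrho$ of $\rho_1$ and $\rho_2$ with
$\int s\,d\hrho<\infty$, there is a flow $G$ such that
$\int(s-n)^+\,d\hrho\ge\cE_n(G)/2$ for all $n\ge0$.
\item For every flow $G$, there is a coupling $\hrho$ of $\rho_1$ and $\rho_2$
such that
\[
  \int(s-1200\,n)^+\,d\hrho\le300\,\cE_n(G)\qquad\text{for all }n\ge0 .
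\]
\end{enumerate}
\end{theorem}

A nondecreasing function on $\bN_0$ which vanishes at $0$ is a nonnegative
combination of the functions $\min\{t,n\}$, $1\le n\le\infty$, if it is
concave, and of the functions $(t-n)^+$, $n\ge0$, if it is convex. So the two
theorems cover all such costs. In particular:

\begin{corollary}\label{cor:moments}
There is a coupling $\hrho$ of $\rho_1$ and $\rho_2$ for which
\begin{enumerate}[label=(\alph*)]
\item $s<\infty$ almost surely, if and only if $D_n=o(n)$;
\item $\hrho(s\ge n)=O(n^{-\beta})$, if and only if
\[
\begin{cases}
 D_n=O(n^{1-\beta}), & 0<\beta<1,\\
 \cE_n(G)=O(n^{1-\beta})\text{ for some flow }G, & \beta>1;
\end{cases}
\]
\item $\int s^\beta\,d\hrho<\infty$, if and only if
\[
\begin{cases}
 \sum_{n\ge1} n^{\beta-2}D_n<\infty, & 0<\beta<1,\\
 \sup_n D_n<\infty, & \beta=1,\\
 \sum_{n\ge1} n^{\beta-2}\cE_n(G)<\infty\text{ for some flow }G, & \beta>1;
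\end{cases}
\]
\item $\hrho(s\ge n)=O(e^{-An^\gamma})$ with some $A>0$, if and only if
$\cE_n(G)=O(e^{-A'n^\gamma})$ for some flow $G$ and some $A'>0$
(here $\gamma>0$ is fixed);
\item $s$ is bounded, if and only if $\cE_n(G)=0$ for some flow $G$ and
some $n$.
\end{enumerate}
In each case, the corresponding bound holds for $Z$, for every bounded $v$.
\end{corollary}

\begin{proof}
Combine the two theorems with
\begin{gather*}
 n\,\hrho(s\ge n)\le\int\min\{s,n\}\,d\hrho=\sum_{k=1}^n\hrho(s\ge k),\\
 n\,\hrho(s\ge 2n)\le\int(s-n)^+\,d\hrho=\sum_{k>n}\hrho(s\ge k).
\end{gather*}
For (c), note that on $t\ge1$ the function $t^\beta$ is comparable to
$\sum_{n\ge1}n^{\beta-2}\min\{t,n\}$ if $\beta<1$, and to
$t+\sum_{n\ge1}n^{\beta-2}(t-n)^+$ if $\beta>1$.
\end{proof}

\begin{remark}
The numerical constants are not optimized, and the case $\beta=1$ of (b) is
not covered. The lower bounds concern $s$; a particular observable may admit a
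smaller $Z$.
\end{remark}

\subsection{Nonuniformly expanding maps}\label{sec:NUE}

We use the setting of \cite{K18,Y99}, except that the return time need not be
integrable. Here $M$ carries a metric and a probability measure $m$, for which
$T$ is nonsingular. We are given a set $Y$ with $m(Y)>0$ and diameter at most
$1$, an at most countable partition $\alpha$ of $Y$, and a return time
$\tau\colon Y\to\bN$, constant on each $a\in\alpha$. The induced map $F=T^\tau$
sends each $a$ bijectively onto $Y$ (modulo null sets), expands distances on
$a$ by at least $\lambda>1$, and has bounded distortion.

Then $F$ preserves a probability measure $\mu$ equivalent to $m|_Y$, and
$\zeta=d\mu/d\mu\circ F$ satisfies
$|\log\zeta(x)-\log\zeta(y)|\le K\dist(Fx,Fy)$ for $x,y\in a$, with a constant
$K$. Fix $R'>K\lambda/(\lambda-1)$.

\begin{definition}[\cite{K18}]
A probability measure $\phi\,d\mu$ is \emph{regular} if $\log\phi$ is
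$R'$-Lipschitz on $Y$. A probability measure $\rho$ on $M$ is \emph{forward
regular} with \emph{jump function} $r$ if it is a mixture
$\int\rho_z\,d\varkappa(z)$ of probability measures such that each
$T_*^{r(z)}\rho_z$ is regular.
\end{definition}

\begin{theorem}\label{thm:NUE}
There is a constant $C$, depending only on $\lambda$, $K$ and $R'$, with the
following property. Let $\rho_1,\rho_2$ be forward regular, with mixing
measures $\varkappa_i$ and jump functions $r_i$. Take $L\in\bN$ so large that
$\varkappa_i(r_i\ge L)+\mu(\tau\ge L)\le1/C$ for $i=1,2$. Then there is a
coupling $\hrho$ of $\rho_1$ and $\rho_2$ such that for all $n\ge0$,
\[
  \hrho(s>n)\le\varkappa_1(r_1>n)+\varkappa_2(r_2>n)+C\mu(\tau>n-CL).
\]
The same bound holds for $\bP(Z>2|v|_\infty n)$.
\end{theorem}

This implies the three kinds of estimates in
\cite[Theorems~2.3 and~2.5]{K18}. Moreover, tails $O(e^{-An^\gamma})$ with
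$\gamma\le1$ pass to $s$ with the same $A$. If $\tau$, $r_1$ and $r_2$ are
bounded, then so are $s$ and $Z$, while \cite{K18} gives exponential tails.

\section{Applications}\label{sec:app}

\subsection{Sharpness for every distribution of return times}

\begin{proposition}
For every distribution on $\bN$ there are a nonuniformly expanding map whose
return time has this distribution under $\mu$, a regular measure $\rho$ and a
Lipschitz observable $v\colon M\to[-1,1]$ such that, for all $n\ge1$,
\begin{enumerate}[label=(\alph*)]
\item every coupling of $\rho$ and $\mu$ has
$\hrho(s>n)\ge\frac14\mu(\tau>n)$;
\item every joint realization of $(v_k,\rho)$ and $(v_k,\mu)$ has
$\bP(Z\ge n)\ge\frac14\mu(\tau\ge8n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ consist of sequences of letters $(t_k,\omega_k)_{k\ge0}$. Under $\mu$,
all $t_k$ and $\omega_k$ are independent, the $t_k$ have the given distribution
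and the $\omega_k=\pm1$ are fair signs. Sequences which first differ at index
$k$ are at distance $2^{-k}$. Let $F$ be the shift and $\tau=t_0$. Let
$M=\{(y,l):0\le l<\tau(y)\}$, with different levels at distance $1$. The map
$T$ moves one level up, and from the top level to $(Fy,0)$. The measure
$\rho=(1+\omega_0/2)\mu$ is regular, with $K=0$ and $R'=2$.

Suppose that $\mu(\tau>n)>0$. Let $A_n$ be the event that the first letter with
$t_k>n$ has sign $+1$. Then
\[
  \rho(A_n)-\mu(A_n)=\tfrac12\int_{A_n}\omega_0\,d\mu=\tfrac14\mu(\tau>n).
\]
That letter is not erased by $n$ iterations of $T$, so $s>n$ on
$A_n\times(Y\setminus A_n)$. This proves (a).

If $2^{j+1}\le t_0<2^{j+2}$ with $j\ge0$, let $v=\omega_0$ on the first $2^j$
levels and $v=-\omega_0$ on the next $2^j$ levels. Elsewhere let $v=0$. The
path of $v_k$ is a succession of signed tents, and $A_{2^{j+1}-1}$ is the event
that it reaches $2^j$ before $-2^j$. Suppose that exactly one of two paths has
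this property. At the first time when either has modulus $2^j$, the other has
modulus at most $2^{j-1}$ or has the opposite sign. Thus
$\bP(Z\ge2^{j-1})\ge\frac14\mu(\tau\ge2^{j+1})$. Choose $j$ with
$n\le2^{j-1}<2n$.
\end{proof}

The terms $\varkappa_i(r_i>n)$ are also necessary. Attach to $Y=\{0\}\times Y$
the set $\bN\times Y$, with $T(j,y)=(j-1,y)$, and start at a random height $r$
with an independent $y\sim\mu$. Every coupling with $\mu$ then has $s\ge r$.

\subsection{Intermittent maps}

Fix $\gamma\in(0,1)$ and let $T$ be the map of $[0,1]$ from \cite{LSV99}:
\[
 Tx=x(1+2^\gamma x^\gamma)\ \text{ for }x\le1/2,\qquad
 Tx=2x-1\ \text{ for }x>1/2 .
\]
Let $\tau$ be the first return time to $Y=(1/2,1]$, and let $\mu$ be as in
Subsection~\ref{sec:NUE}. Let $m$ be the Lebesgue measure and $\rho$ the
absolutely continuous $T$-invariant probability measure. In
\cite[Theorem~3.6]{K18}, the tail of $Z$ is bounded by $Cx^{-1/\gamma}$ for the
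pair $(m,\mu)$, and by $Cx^{1-1/\gamma}$ for the pairs $(\rho,\mu)$ and
$(\rho,m)$.

\begin{theorem}\label{thm:LSV}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Any two probability measures with positive $\gamma$-H\"older densities on
$[0,1]$ have a coupling with bounded $s$. So do $m$ and $\mu$. In particular,
for the pair $(m,\mu)$ we can achieve $Z\le C|v|_\infty$ almost surely, with
$C$ depending only on $\gamma$.
\item Let $v=1_Y$. There is $c>0$ such that every joint realization of
$(v_n,\rho)$ with $(v_n,\mu)$ or with $(v_n,m)$ has
$\bP(Z>k)\ge c\,k^{1-1/\gamma}$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The measure $T_*\mu$ has a positive Lipschitz density on $[0,1]$, and
$s(x,Tx)\le1$. So it suffices to prove the first statement. Let $\phi$ be the
density of $\nu$. We first construct a flow with bounded density.

Split the transfer operator of $(T,m)$ as $\cL_0+\cL_1$, according to the left
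and right branches. Then $\cJ=\sum_{k\ge0}\cL_1\cL_0^k$ is the transfer
operator of $x\mapsto T^{k(x)+1}x$, where $k(x)=\min\{k\ge0:T^kx\in Y\}$. This
map of $[0,1]$ is uniformly expanding, with full branches and bounded
distortion \cite{Y99}. Hence $\cJ$ fixes a positive Lipschitz function, and
$\cJ^k\phi\to0$ exponentially in the $\gamma$-H\"older norm \cite{KKM19}.
Adding a multiple of the fixed function to $\sum_{k\ge0}\cJ^k\phi$, we obtain a
$\gamma$-H\"older function $w$ with
\[
  w-\cJ w=\phi,\qquad w(0)=0 .
\]
The left preimage of $x$ is at least $x/2$, so
$(\cL_01)(x)\le(1+x^\gamma)^{-1}$. Therefore
$|w(x)|\le Cx^\gamma\le2C(1-\cL_01)(x)$, and
$\sum_{k\ge0}\cL_0^k|w|\le2C$ by telescoping. The bounded function
$g=\sum_{k\ge0}\cL_0^kw$ satisfies $g-\cL_0g-\cL_1g=w-\cJ w=\phi$. Thus
$G=g\,dm$ is a flow, and $|G|\le N\rho_i$ for $i=1,2$ and some $N\in\bN$.

Let $\rho^{(j)}=\rho_1-j\nu/N$ for $0\le j\le N$. Then $\rho^{(j)}\ge|G|/N$ and
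\[
 \rho^{(j)}-G^+/N+T_*G^+/N=\rho^{(j+1)}-G^-/N+T_*G^-/N .
\]
Each side is obtained from $\rho^{(j)}$ or $\rho^{(j+1)}$ by applying $T$ to a
part of the mass. So these two measures have a coupling with $s\le1$. Joining
the $N$ couplings gives $s\le N$.

(b) Let $\beta=1/\gamma$. It is standard that
$\mu(\tau\ge j)\asymp j^{-\beta}$. Hence
\[
  \rho(v_n=0)=\frac{\int(\tau-n)^+\,d\mu}{\int\tau\,d\mu}\ge c_1n^{1-\beta}.
\]
Next, $\mu(v_n\le k)=\mu(\sum_{j<k}\tau\circ F^j\ge n)$. By bounded distortion,
this sum is stochastically dominated by a sum of $k$ independent copies of a
nonnegative variable with tail $O(t^{-\beta})$. For such sums, as $\beta>1$,
the Fuk--Nagaev inequality \cite{N79} bounds the probability of reaching $n$ by
$C_1kn^{-\beta}$ whenever $n\ge C_1k$. Take $n=Ak$ with an integer
$A\ge\max\{C_1,2C_1/c_1\}$. Then
\[
  \bP(Z>k)\ge\rho(v_n=0)-\mu(v_n\le k)\ge\tfrac12c_1(Ak)^{1-\beta}.
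\]
By (a), $m(v_n\le k)\le\mu(v_n\le k+C)$, so the argument also applies to $m$.
\end{proof}

\subsection{Measure preserving maps}

Suppose that $T$ preserves a probability measure $\rho$, with transfer operator
$\cL$, and that $d\rho_i=\phi_i\,d\rho$. No expansion or mixing is assumed.

\begin{corollary}
Suppose that $A^{-1}\le\phi_i\le A$ for $i=1,2$, and let $1\le\beta\le\infty$.
A coupling with $s\in L^\beta$ exists if and only if $\phi_1-\phi_2=g-\cL g$
for some $g\in L^\beta(\rho)$.
\end{corollary}

\begin{proof}
We have $nA^{-1}\rho\le S_n\rho_i\le nA\rho$. So a flow with $\cE_n(G)\to0$ has
the form $g\,d\rho$, and for every flow of this form,
\[
 \int(|g|-nA)^+\,d\rho\le\cE_n(G)\le\int(|g|-n/A)^+\,d\rho .
\]
Apply Theorem~\ref{thm:convex} for $\beta=1$, and
Corollary~\ref{cor:moments}(c),(e) otherwise.
\end{proof}

\begin{remark}
Let $T$ be invertible, and let $\phi_1-\phi_2\in L^2$ have summable
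autocorrelations. Then $D_n=O(\sqrt n)$, so we can achieve
$\hrho(s\ge n)=O(n^{-1/2})$. If $\phi_1-\phi_2$ satisfies a nondegenerate
central limit theorem, then $D_n\ge c\sqrt n$, and no coupling has
$\int s^{1/2}\,d\hrho<\infty$. This exponent was known for the extra head
problem and for positive recurrent Markov chains, see \cite{MR16} and the
references there.
\end{remark}

\subsection{Almost sure invariance principle}

Suppose that $X'_n$ is realized together with a Brownian motion $W$. Joining
this with any of our couplings, we get
\[
 \max_{k\le n}|X_k-W_k|\le\max_{k\le n}|X'_k-W_k|+2|v|_\infty s
 \qquad\text{for all }n .
\]
Asymptotic rates, such as those of \cite{CDKM20,LW26}, already transfer between
initial measures by \cite{K18,G20}, and we do not improve them. Our estimates
control the price of the transfer at finite $n$. In the situation of
Theorem~\ref{thm:LSV}(a), it is an additive constant.

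\section{Proof of Theorems~\ref{thm:concave}, \ref{thm:convex}
and~\ref{thm:NUE}}\label{sec:proofs}

\subsection{Outline of the proofs}

The three proofs are independent of each other.
\begin{enumerate}[label=(\alph*)]
\item For Theorem~\ref{thm:concave}, we split $\nu$ into differences of
Ces\`aro averages, transport each piece, and concatenate. The scales are chosen
as in the $K$-divisibility theorem of interpolation theory \cite{BK91}.
\item For Theorem~\ref{thm:convex}, we use duality. The main step is
Lemma~\ref{lem:key}, where a test function is averaged along orbits over a
window of variable length. Its hypothesis is modelled on Haj{\l}asz gradients
\cite{H96}. We then run a discrete Hopf--Lax evolution while moving from
$\rho_2$ to $\rho_1$, in the spirit of Kuwada \cite{Ku10}.
\item For Theorem~\ref{thm:NUE}, we stop an orbit at a random time so that its
position has distribution $\mu$, giving priority to the mass which arrives
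last. This is a discrete version of Root's barrier for the Skorokhod embedding
problem \cite{R69,GOZ19}. We show that the barrier is bounded. The link between
stopping times and the Poisson equation is classical, see Rost \cite{Ro71}.
\end{enumerate}

\subsection{Concave costs}

\begin{lemma}\label{lem:concat}
Let $\eta_1,\eta_2$ be finite measures on $M$. Let $\pi$ be a finite measure on
$M\times M$ whose marginals satisfy $\pi^1-\pi^2=\eta_1-\eta_2$. Then there is
a coupling $\hat\eta$ of $\eta_1$ and $\eta_2$ with
$\int\min\{s,n\}\,d\hat\eta\le\int\min\{s,n\}\,d\pi$ for all $n\le\infty$.
\end{lemma}

\begin{proof}
Let $w=\eta_1+\pi^2=\eta_2+\pi^1$. Disintegrate $\pi(dx,dy)=w(dx)\,q(x,dy)$, so
that $1-q(x,M)=d\eta_2/dw$. Run the Markov chain with initial measure $\eta_1$
and kernel $q$, stopping at $x$ with probability $1-q(x,M)$.

Since $w=\eta_1+wq$, the occupation measure $\sum_{k\ge0}\eta_1q^k$ is at most
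$w$. Hence the chain stops almost surely, and the intensity measure of its
jumps is at most $\pi$. The distribution of its last point is at most $\eta_2$,
and has the same mass, so it equals $\eta_2$. Let $\hat\eta$ be the joint
distribution of the first and last points, and apply the triangle inequality
for $\min\{s,n\}$.
\end{proof}

Taking $\pi=(\mathrm{id},T)_*H^++(T,\mathrm{id})_*H^-$, we see that
\begin{equation}\label{eq:W1}
 \text{if }\eta=H-T_*H,\text{ then }\eta^+\text{ and }\eta^-
 \text{ have a coupling $\hat\eta$ with }\int s\,d\hat\eta\le\|H\| .
\end{equation}
Let $G_n=n^{-1}\sum_{k<n}S_k\nu$. Then
\begin{equation}\label{eq:Gn}
  G_n-T_*G_n=\nu-n^{-1}S_n\nu,\qquad\|G_n\|\le D_n .
\end{equation}
The next lemma is a version of a result of Lin and Sine \cite{LS83}.

\begin{lemma}\label{lem:LS}
If $D=\sup_nD_n<\infty$, then there is a flow $G$ with $\|G\|\le D$.
\end{lemma}

\begin{proof}
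Let $H$ be the setwise limit of $G_n$ along a free ultrafilter. It is finitely
additive, $\|H\|\le D$, and $H-T_*H=\nu$ by \eqref{eq:Gn}. By the
Yosida--Hewitt theorem \cite{YH52}, a bounded finitely additive set function is
uniquely the sum of a countably additive one and a purely finitely additive
one, and their norms add up. Write $H=G+H_p$ accordingly. Then
$T_*H_p=(G-T_*G-\nu)+H_p$, so
\[
  \|G-T_*G-\nu\|+\|H_p\|=\|T_*H_p\|\le\|H_p\| .
\]
Hence $G$ is a flow, and $\|G\|\le\|H\|\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Part (a) follows by integrating \eqref{eq:vs}. For (b), assume that $\nu\ne0$.
The sequence $D_n$ is positive, nondecreasing and subadditive, so
\begin{equation}\label{eq:sub}
  D_k/k\le2D_n/n\qquad\text{for }k\ge n .
\end{equation}
Let $n_0=1$. Given $n_j$, put $a_j=D_{n_j}$ and $b_j=a_j/n_j$. Let $n_{j+1}$ be
the least $k>n_j$ such that
\[
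  D_k\ge2a_j\qquad\text{and}\qquad D_k/k\le b_j/2 .
\]
If there is none, set $n_{j+1}=\infty$ and stop. Define
\[
  \nu_j=n_j^{-1}S_{n_j}\nu-n_{j+1}^{-1}S_{n_{j+1}}\nu ,
\]
omitting the second term if $n_{j+1}=\infty$. Then $\nu=\sum_j\nu_j$,
$\nu_j(M)=0$ and $\|\nu_j\|\le\frac32b_j$. We choose a coupling $\pi_j$ of
$\nu_j^+$ and $\nu_j^-$, necessarily of mass at most $\frac34b_j$, as follows.
\begin{itemize}
\item If $n_{j+1}<\infty$, use \eqref{eq:W1} with $H=G_{n_{j+1}}-G_{n_j}$. Then
$\int s\,d\pi_j\le a_j+a_{j+1}$.
\item If $n_{j+1}=\infty$ and $\sup_kD_k\le2a_j$, use \eqref{eq:W1} with
$H=G-G_{n_j}$, where $G$ is from Lemma~\ref{lem:LS}. Then
$\int s\,d\pi_j\le3a_j$.
\item Otherwise take any coupling.
\end{itemize}
By Lemma~\ref{lem:concat}, applied to the finite measure $\pi=\sum_j\pi_j$, it
remains to prove that $\sum_j\int\min\{s,n\}\,d\pi_j\le10D_n$ for every $n$.

Let $n_i\le n<n_{i+1}$. The terms with $j<i$ contribute at most
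$\sum_{j<i}(a_j+a_{j+1})\le3a_i\le3D_n$. The terms with $j>i$, if any,
contribute at most $\frac32nb_{i+1}\le3D_n$, by \eqref{eq:sub}.

Consider $j=i$. If $D_k/k>b_i/2$ for some $k\ge n$, then $b_i\le4D_n/n$ by
\eqref{eq:sub}, and the contribution is at most $\frac34nb_i\le3D_n$. If not,
then $D_k<2a_i$ for $n\le k<n_{i+1}$. So either $n_{i+1}=\infty$ and
$\sup_kD_k\le2a_i$, or $a_{i+1}\le D_{n_{i+1}-1}+D_1\le3a_i$. In both cases
$\int s\,d\pi_i\le4a_i\le4D_n$.
\end{proof}

\subsection{Convex costs}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(a)]
On $\{s<\infty\}$, choose Borel functions $k,l\le s$ of $(x,y)$ with
$T^kx=T^ly$. Define finite measures
\[
 H_1=\int\sum_{j<k}\delta_{T^jx}\,d\hrho,\qquad
 H_2=\int\sum_{j<l}\delta_{T^jy}\,d\hrho .
\]
By telescoping, $G=H_1-H_2$ is a flow. Also
$G-S_n\rho_1\le\int\sum_{n\le j<k}\delta_{T^jx}\,d\hrho$, and the right side
has mass at most $\int(s-n)^+\,d\hrho$. The same argument applies to
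$-G-S_n\rho_2$.
\end{proof}

For part (b), fix a flow $G$ and write $\cE_n=\cE_n(G)$. These numbers are
unchanged if we exchange $\rho_1$ with $\rho_2$ and replace $G$ by $-G$. In the
rest of this subsection, ``measurable'' means universally measurable, see
Appendix~\ref{app}.

\begin{lemma}\label{lem:hall}
Let $n\ge1$. Let $B,B'$ be measurable sets such that $y\in B'$ whenever
$s(x,y)\le3n$ for some $x\in B$. Then
\[
  \rho_1(B)\le3\rho_2(B')+\cE_n/n,\qquad
  |G|(B)\le6n\rho_2(B')+2\cE_n .
\]
\end{lemma}

\begin{proof}
Let $h=(G-S_n\rho_1)^+$ and $h'=(-G-S_n\rho_2)^+$. Since $S_n\nu=G-T_*^nG$, we
have $T_*^nG\le S_n\rho_2+h$. Also $-G\le S_n\rho_2+h'$. Therefore
\begin{equation}\label{eq:dom}
 T_*^nS_n\rho_1=T_*^nS_n\rho_2+T_*^nG-T_*^{2n}G
 \le S_{3n}\rho_2+h+T_*^{2n}h' .
\end{equation}
Together with $|G|\le S_n\rho_1+S_n\rho_2+h+h'$, this gives
\begin{equation}\label{eq:domG}
 T_*^n|G|\le2S_{3n}\rho_2+h'',\qquad\text{where }\|h''\|\le2\cE_n .
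\end{equation}
Passing to a subset of the same $(\rho_1+|G|)$-measure, assume that $B$ is
Borel. The set $A=\bigcup_{n\le k<2n}T^kB$ is analytic. We have
$B\subset T^{-k}A$ for $n\le k<2n$, and $T^{-k}A\subset B'$ for $0\le k<3n$.
Evaluate \eqref{eq:dom} and \eqref{eq:domG} on $A$.
\end{proof}

Fix finitely many weights $w_0,w_1,\ldots\ge0$, not all zero, and let
\[
 \Psi(t)=\sum_nw_n(t-n)^+,\qquad\Psi(\infty)=\infty,\qquad
 \Lambda=\sum_nw_n\cE_n .
\]

\begin{lemma}\label{lem:key}
Let $f$ and $\Delta\ge0$ be bounded measurable functions such that
\[
  |f(x)-f(y)|\le\Delta(y)+\Psi\bigl(s(x,y)/6\bigr)
  \qquad\text{for all }x,y\in M .
\]
Then $\bigl|\int f\,d\nu\bigr|\le96\int\Delta\,d\rho_i+48\Lambda$ for both
$i=1$ and $i=2$.
\end{lemma}

\begin{proof}
By symmetry we take $i=2$. Increasing $\Delta$ on a $\rho_2$-null set, we
assume that it is Borel.

\emph{Step 1: a local time scale.} Define
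\[
 N(y)=\max\{t\ge0:\Psi(t)\le\Delta(y)\},\qquad
 u(x)=\inf_{y\in M}\max\{N(y),\,s(x,y)/3\}.
\]
These functions are bounded and measurable, and
\begin{equation}\label{eq:u}
\begin{gathered}
 \Psi(N)=\Delta,\qquad u\le N,\qquad|u-u\circ T|\le1/3,\\
 \text{if }u(x)>t\text{ and }s(x,y)\le3t,\text{ then }N(y)>t .
\end{gathered}
\end{equation}
Let $\ell=\max\{u,1\}$. Given $x$ and $\eps>0$, there is $y$ such that $N(y)$
and $s(x,y)/3$ are at most $\ell(x)+\eps$. For $0\le j\le3\ell(x)$ we then have
$s(T^jx,y)\le6(\ell(x)+\eps)$, and so
$|f(T^jx)-f(y)|\le2\Psi(\ell(x)+\eps)$. Letting $\eps\to0$,
\begin{equation}\label{eq:osc}
 |f(T^jx)-f(T^kx)|\le4\Psi(\ell(x))\qquad\text{for }0\le j,k\le3\ell(x).
\end{equation}

\emph{Step 2: averaging.} Let $\theta(t)=\Psi(t)/t=\sum_nw_n(1-n/t)^+$ and
\[
 \tilde f(x)=\frac1{\ell(x)}\int_0^{\ell(x)}f(T^{\lfloor t\rfloor}x)\,dt .
\]
If $u(x)\le1$, then $\tilde f(x)=f(x)$. So \eqref{eq:osc} gives
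$|f-\tilde f|\le4\theta(\ell)\,u\,1_{\{u>1\}}$.

The values $\tilde f(x)$ and $\tilde f(Tx)$ are the averages of
$t\mapsto f(T^{\lfloor t\rfloor}x)$ over $[0,\ell(x)]$ and $[1,1+\ell(Tx)]$.
Both intervals contain $[1,\ell(x)]$, lie in $[0,3\ell(x)]$ and have length at
most $\ell(x)+1/3$. So the uniform distributions on them have a common part of
mass at least $1-4/(3\ell(x))$. By \eqref{eq:osc},
$|\tilde f-\tilde f\circ T|\le6\theta(\ell)$. Consequently,
\begin{equation}\label{eq:Gamma}
 \Bigl|\int f\,d\nu\Bigr|
 =\Bigl|\int(\tilde f-\tilde f\circ T)\,dG+\int(f-\tilde f)\,d\nu\Bigr|
 \le6\int\theta(\ell)\,d\Gamma,
\end{equation}
where $\Gamma=|G|+u\,1_{\{u>1\}}(\rho_1+\rho_2)$.

\emph{Step 3: level sets.} Let $t\ge1$, $n=\lfloor t\rfloor$ and
$I(t)=\int_{\{N>t\}}N\,d\rho_2$. By \eqref{eq:u}, Lemma~\ref{lem:hall} applies
to $B=\{u>t\}$ and $B'=\{N>t\}$. It gives
\[
  t\rho_1(B)\le3I(t)+2\cE_n,\qquad|G|(B)\le6I(t)+2\cE_n .
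\]
The function $p=(u-2t)^+$ satisfies $|p-p\circ T|\le\frac131_B$. Hence
\[
 \int p\,d\rho_1=\int p\,d\rho_2+\int(p-p\circ T)\,dG
 \le I(t)+\tfrac13|G|(B)\le3I(t)+\cE_n .
\]
Thus $\int_Bu\,d\rho_1\le2t\rho_1(B)+\int p\,d\rho_1\le9I(t)+5\cE_n$. Also
$\int_Bu\,d\rho_2\le I(t)$. Adding up,
\[
  \Gamma(u>t)\le16I(t)+7\cE_{\lfloor t\rfloor},\qquad
  \Gamma(M)\le\|G\|+\Gamma(u>1)\le16I(1)+8\cE_0 .
\]

\emph{Step 4: integration.} We have $\theta(1)=w_0$, and
\begin{gather*}
 w_0I(1)+\int_1^\infty I(t)\theta'(t)\,dt
 =\int_{\{N>1\}}N\theta(N)\,d\rho_2\le\int\Delta\,d\rho_2,\\
 \int_1^\infty\cE_{\lfloor t\rfloor}\theta'(t)\,dt
 =\sum_{n\ge1}w_n\int_n^\infty\cE_{\lfloor t\rfloor}\frac{n}{t^2}\,dt
 \le\sum_{n\ge1}w_n\cE_n .
\end{gather*}
Therefore
\[
 \int\theta(\ell)\,d\Gamma
 =w_0\Gamma(M)+\int_1^\infty\Gamma(u>t)\theta'(t)\,dt
 \le16\int\Delta\,d\rho_2+8\Lambda ,
\]
and \eqref{eq:Gamma} completes the proof.
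\end{proof}

We now give $M$ a Polish topology as in Appendix~\ref{app}, so that $s$ is
lower semicontinuous. Let $J_n(\hrho)=\int(s-1200\,n)^+\,d\hrho$.

\begin{lemma}\label{lem:onecost}
There is a coupling $\hrho$ of $\rho_1$ and $\rho_2$ with
$\sum_nw_nJ_n(\hrho)\le300\Lambda$.
\end{lemma}

\begin{proof}
Let $c=200\,\Psi(s/1200)=\frac16\sum_nw_n(s-1200\,n)^+$. Let $\varphi,\psi$ be
bounded continuous functions with $\varphi(x)-\psi(y)\le c(x,y)$. By the
duality \eqref{eq:Kant}, it is enough to show that
\begin{equation}\label{eq:goal}
  \int\varphi\,d\rho_1-\int\psi\,d\rho_2\le48\Lambda .
\end{equation}
Define a nonincreasing sequence of bounded measurable functions by
\[
 \psi_0=\psi,\qquad
 \psi_{j+1}(x)=\inf_{y\in M}\bigl[\psi_j(y)+\Psi(s(x,y)/6)\bigr].
\]
By the triangle inequality and the convexity of $\Psi$,
$\psi_{200}(x)\ge\inf_y[\psi(y)+c(x,y)]\ge\varphi(x)$. For $j\ge1$ and all
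$x,y$,
\[
 \psi_{j+1}(y)-\Psi(s(x,y)/6)\le\psi_j(x)\le\psi_{j-1}(y)+\Psi(s(x,y)/6).
\]
So Lemma~\ref{lem:key} applies with $f=\psi_j$ and
$\Delta=\psi_{j-1}-\psi_{j+1}$. Writing $a_j=\int\psi_j\,d\rho_1$ and
$b_j=\int\psi_j\,d\rho_2$, we obtain
\[
 a_j-b_j\le96\,\delta_j+48\Lambda,\qquad\text{where }
 \delta_j=\min\{a_{j-1}-a_{j+1},\,b_{j-1}-b_{j+1}\}\ge0 .
\]
Let $U_k=ka_{2k}+(100-k)b_{2k}$. For $0\le k\le99$ and $j=2k+1$,
\begin{align*}
 U_{k+1}-U_k
 &=a_{j+1}-b_{j-1}-k(a_{j-1}-a_{j+1})-(99-k)(b_{j-1}-b_{j+1})\\
 &\le a_j-b_j-99\,\delta_j\le48\Lambda .
\end{align*}
Summing over $k$ gives $a_{200}-b_0\le48\Lambda$, which implies
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(b)]
The couplings of $\rho_1$ and $\rho_2$ form a compact convex set, on which each
$J_n$ is affine and lower semicontinuous. If one of the values $J_n(\hrho)$ is
finite, then all are.

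Fix $k$. Let $V$ be the set of $z\in\bR^{k+1}$ for which some coupling has
$J_n(\hrho)\le z_n$ for $0\le n\le k$. This set is convex, closed and stable
under increasing the coordinates. It is nonempty by Lemma~\ref{lem:onecost}.
Suppose that $z^*=(300\,\cE_n)_{n\le k}$ is not in $V$. By separation, there is
a nonzero $w$ with nonnegative entries such that
$\inf_{z\in V}w\cdot z>w\cdot z^*$. This contradicts Lemma~\ref{lem:onecost}.

So the compact sets $\{\hrho:J_n(\hrho)\le300\,\cE_n\text{ for }n\le k\}$ are
nonempty. They decrease with $k$, and we take $\hrho$ in their intersection.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:NUE}}

Let $(P\phi)(y)=\sum_{a\in\alpha}\zeta(y_a)\phi(y_a)$ be the transfer operator
of $(F,\mu)$, where $y_a\in a$ and $Fy_a=y$. Then $P1=1$ and
$\zeta(y_a)\le e^K\mu(a)$. Regular densities are bounded by $e^{R'}$.

By \cite[Proposition~4.1]{K18}, which comes from \cite{KKM19}, there is
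$\xi\in(0,1)$, depending only on $\lambda$, $K$ and $R'$, such that every
regular density $\phi$ satisfies $P\phi=\xi+(1-\xi)\phi'$ with $\phi'$ regular.
Iterating,
\begin{equation}\label{eq:decay}
  |P^k\phi-1|\le e^{R'}(1-\xi)^k\qquad\text{for }k\ge0 .
\end{equation}
This bound passes to mixtures of regular densities. Let $B=2e^{R'}/\xi$.

\begin{lemma}\label{lem:root}
Let $\rho$ be forward regular. Suppose that
$e^{R'}\varkappa(r\ge L)+Be^K\mu(\tau\ge L)\le1/2$, and let
$N=\lceil2B\rceil L$. There are a random point $x\sim\rho$ and a random time
$\sigma\in\bN_0$ such that $T^\sigma x\sim\mu$ and
\[
 \bP(\sigma>n)\le\varkappa(r>n)+B\mu(\tau>n-N)\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
All densities are taken with respect to $\mu$. Let $\phi_j$ be the density of
$\int_{\{r=j\}}T_*^j\rho_z\,d\varkappa(z)$, and let $\phi=\sum_j\phi_j$. Then
$\phi_j\le e^{R'}\varkappa(r=j)$. By \eqref{eq:decay}, the function
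$g=B/2+\sum_{k\ge0}(P^k\phi-1)$ satisfies
\[
  0\le g\le B,\qquad\phi+Pg=g+1 .
\]
Set $g_n=g$ for $n<0$, and recursively for $n\ge0$,
\[
 f_n(y)=\sum_{j\ge n}\phi_j(y)+\sum_{a\in\alpha}\zeta(y_a)\,g_{n-\tau(a)}(y_a),
 \qquad g_n=(f_n-1)^+ .
\]
Then $f_0=g+1$ and $g_0=g$. Let $p_n=f_n-f_{n+1}$ and $q_n=g_n-g_{n+1}$. We
have $q_n=0$ for $n<0$, and for $n\ge0$,
\begin{equation}\label{eq:pq}
 p_n(y)=\phi_n(y)+\sum_{a\in\alpha}\zeta(y_a)\,q_{n-\tau(a)}(y_a).
\end{equation}
By induction, $0\le q_n\le p_n$ for all $n\ge0$. In particular, $g_n$ is
nonincreasing in $n$.

Let $n\ge L$. Separating the terms with $\tau(a)\ge L$ in the definition of
$f_n$, we find that $f_n\le1/2+|g_{n-L}|_\infty$. So
$|g_n|_\infty\le(|g_{n-L}|_\infty-1/2)^+$, and hence $g_n=0$ for $n\ge N$.

Now draw $z\sim\varkappa$ and $x\sim\rho_z$. We inspect the orbit of $x$ for
the first time at time $r(z)$. Suppose that an inspection at time $n$ finds it
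at $y\in Y$. With probability $q_n(y)/p_n(y)$, independently of the past, we
\emph{continue}, and inspect again at time $n+\tau(y)$. Otherwise we stop and
set $\sigma=n$. (Here $0/0=0$.)

By \eqref{eq:pq} and induction, the distribution of $T^nx$ restricted to the
event of an inspection at time $n$ has density $p_n$. Restricted to the event
of a continuation at time $n$, it has density $q_n$. So there is no
continuation at any time $n\ge N$, and $\sigma<\infty$ almost surely. The
density of $T^\sigma x$ is
\[
 \sum_{n\ge0}(p_n-q_n)
 =\sum_{n\ge0}\bigl(\min\{f_n,1\}-\min\{f_{n+1},1\}\bigr)\le1 .
\]
Being a probability density, it equals $1$.

Finally, suppose that $r(z)\le n<\sigma$. The last continuation took place
before time $N$, hence at a point with $\tau>n-N$. The expected number of
continuations at such points is
\[
  \sum_{j\ge0}\int_{\{\tau>n-N\}}q_j\,d\mu
  =\int_{\{\tau>n-N\}}g\,d\mu\le B\mu(\tau>n-N). \qedhere
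\]
\end{proof}

To prove the theorem, take $C=\lceil2Be^K\rceil$. Since $e^{R'}\le B$,
Lemma~\ref{lem:root} applies to $\rho_1$ and $\rho_2$, and gives pairs
$(x_i,\sigma_i)$. Both points $T^{\sigma_i}x_i$ have distribution $\mu$, so we
can join the two constructions with $T^{\sigma_1}x_1=T^{\sigma_2}x_2$. Then
$s(x_1,x_2)\le\max\{\sigma_1,\sigma_2\}$, which gives the bound on $s$. The
bound on $Z$ follows from \eqref{eq:vs}. \qed

\appendix

\section{Measurability and duality}\label{app}

Borel images and projections of analytic sets are analytic, and analytic sets
are universally measurable \cite{Ke95}. The functions $u$ and $\psi_j$ above
are infima over $y$. So the sets $\{u<t\}$ and, inductively, $\{\psi_j<t\}$ are
projections of analytic sets, and these functions are universally measurable.
So are their compositions with the Borel maps $T^k$.

A Borel map between Polish spaces becomes continuous after refining the
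topology of its domain to a Polish topology with the same Borel sets
\cite[Theorem~13.11]{Ke95}. So we can choose increasing Polish topologies
$\mathcal T_k$ on $M$, with the given Borel sets, such that
$T\colon(M,\mathcal T_{k+1})\to(M,\mathcal T_k)$ is continuous. Their union
generates a Polish topology with the same Borel sets \cite[Lemma~13.3]{Ke95},
in which $T$ is continuous. The sets $\{s\le n\}$ are then closed, so $s$ is
lower semicontinuous.

On a Polish space, the couplings of two probability measures form a weakly
compact set. For every lower semicontinuous $c\colon M\times M\to[0,\infty]$,
Kantorovich duality \cite[Theorem~1.3]{V03} states that
\begin{equation}\label{eq:Kant}
 \min_{\hrho}\int c\,d\hrho
 =\sup\Bigl\{\int\varphi\,d\rho_1-\int\psi\,d\rho_2\Bigr\},
\end{equation}
where the supremum is over bounded continuous $\varphi,\psi$ with
$\varphi(x)-\psi(y)\le c(x,y)$ for all $x,y$.

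\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{AT93} D.~Aldous and H.~Thorisson, Shift-coupling,
\emph{Stochastic Process. Appl.} 44 (1993).

\bibitem{BK91} Yu.~Brudnyi and N.~Krugljak, \emph{Interpolation Functors and
Interpolation Spaces I}, North-Holland, 1991.

\bibitem{CDKM20} C.~Cuny, J.~Dedecker, A.~Korepanov and F.~Merlev\`ede, Rates
in almost sure invariance principle for quickly mixing dynamical systems,
arXiv:1811.09094.

\bibitem{EM12} S.~Evans and F.~Matsen, The phylogenetic Kantorovich--Rubinstein
metric for environmental sequence samples, \emph{J. R. Stat. Soc. B} 74 (2012).

\bibitem{GOZ19} P.~Gassiat, H.~Oberhauser and C.~Zou, A free boundary
characterisation of the Root barrier for Markov processes, arXiv:1905.13174.

\bibitem{Go79} S.~Goldstein, Maximal coupling,
\emph{Z. Wahrsch. Verw. Gebiete} 46 (1979).

\bibitem{G20} S.~Gou\"ezel, Variations around Eagleson's theorem on mixing
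limit theorems for dynamical systems, arXiv:1803.11450.

\bibitem{H96} P.~Haj{\l}asz, Sobolev spaces on an arbitrary metric space,
\emph{Potential Anal.} 5 (1996).

\bibitem{Ke95} A.~Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{K18} A.~Korepanov, Equidistribution for nonuniformly expanding
dynamical systems, and application to the almost sure invariance principle,
\emph{Comm. Math. Phys.} 359 (2018); arXiv:1701.03652.

\bibitem{KKM19} A.~Korepanov, Z.~Kosloff and I.~Melbourne, Explicit coupling
argument for nonuniformly hyperbolic transformations, arXiv:1602.03795.

\bibitem{Ku10} K.~Kuwada, Duality on gradient estimates and Wasserstein
controls, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{LW26} X.~Li and W.~B.~Wu, Sharp dependence conditions for
Koml\'os--Major--Tusn\'ady approximation of stationary processes,
arXiv:2612.25775.

\bibitem{LS83} M.~Lin and R.~Sine, Ergodic theory and the functional equation
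$(I-T)x=y$, \emph{J. Operator Theory} 10 (1983).

\bibitem{LSV99} C.~Liverani, B.~Saussol and S.~Vaienti, A probabilistic
approach to intermittency, \emph{Ergodic Theory Dynam. Systems} 19 (1999).

\bibitem{MR16} P.~M\"orters and I.~Redl, Skorokhod embeddings for two-sided
Markov chains, arXiv:1407.4734.

\bibitem{N79} S.~V.~Nagaev, Large deviations of sums of independent random
variables, \emph{Ann. Probab.} 7 (1979).

\bibitem{R69} D.~Root, The existence of certain stopping times on Brownian
motion, \emph{Ann. Math. Statist.} 40 (1969).

\bibitem{Ro71} H.~Rost, The stopping distributions of a Markov process,
\emph{Invent. Math.} 14 (1971).

\bibitem{T00} H.~Thorisson, \emph{Coupling, Stationarity, and Regeneration},
Springer, 2000.

\bibitem{V03} C.~Villani, \emph{Topics in Optimal Transportation}, AMS, 2003.

\bibitem{YH52} K.~Yosida and E.~Hewitt, Finitely additive measures,
\emph{Trans. Amer. Math. Soc.} 72 (1952).

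\bibitem{Y99} L.-S.~Young, Recurrence times and rates of mixing,
\emph{Israel J. Math.} 110 (1999).

\end{thebibliography}

\end{document}
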